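\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{question}{General Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title{The Ailon--Rudnick conjecture over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
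Let $a,b\in\FF_q[t]$ be multiplicatively independent. We prove that $\gcd(a^n-1,b^n-1)=\gcd(a-1,b-1)$ for a positive proportion of the integers $n$ prime to $q$, and that this gcd has a limiting distribution. This settles the analogue over $\FF_q[t]$ of a conjecture of Ailon and Rudnick. We also prove the analogue of Silverman's generalisation of the conjecture for every semiabelian variety defined over a finite field.
\end{abstract}

\maketitle

\section{Introduction}

If $a,b\ge2$ are multiplicatively independent integers, then $a^n-1$ and $b^n-1$ have little in common: Bugeaud, Corvaja and Zannier~\cite{BCZ} showed that their greatest common divisor is $e^{o(n)}$. It is always a multiple of $\gcd(a-1,b-1)$, and one expects that often it is no larger. The following conjecture was made by Ailon and Rudnick~\cite{AR}, who stated it for $\gcd(a-1,b-1)=1$. It is open; see~\cite{ND} for a recent account.

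\begin{conjecture}
If $a$ and $b$ are multiplicatively independent integers, then $\gcd(a^n-1,b^n-1)=\gcd(a-1,b-1)$ for infinitely many $n$.
\end{conjecture}

Ailon and Rudnick proved the corresponding statement in $\mathbb{C}[t]$, where the gcd has bounded degree. The reason is that the curve $(a(t),b(t))$ contains only finitely many pairs of roots of unity~\cite{Lang}.

This argument is not available in $\FF_q[t]$, since every nonzero element of $\overline{\FF}_q$ is a root of unity. As in the integers, every prime not dividing $ab$ divides some term of the sequence. Silverman~\cite{Sil04} showed, for monic $a$ and $b$, that the degree of the gcd is $\gg n$ infinitely often, even if $n$ is required to be prime to the characteristic $p$. This requirement is natural, because replacing $n$ by $pn$ just raises the gcd to the $p$-th power. Our main result is that the conjecture holds in $\FF_q[t]$ for a positive proportion of such exponents.

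\begin{theorem}\label{thm:main}
Let $q$ be a power of $p$, and let $a,b\in\FF_q[t]$ be multiplicatively independent. There is a constant $\kappa>0$ such that the number of $n\le x$ with $p\nmid n$ and
\[\gcd(a^n-1,b^n-1)=\gcd(a-1,b-1)\]
is $\kappa x+O_{a,b}\bigl(x(\log x)^{-1/60}\bigr)$.
\end{theorem}

Silverman~\cite{Sil05} extended the conjecture from $\Gm^2$ to semiabelian varieties of dimension at least $2$, with $(a,b)$ replaced by any point whose multiples are Zariski dense. Over function fields of characteristic $0$, this problem has been treated for products of two elliptic curves by Ghioca, Hsia and Tucker~\cite{GHT}, and for abelian and split semiabelian varieties by Barroero, Capuano and Turchet~\cite{BCT}. In characteristic $p$ we ask the following.

\begin{question}
Let $G$ be a semiabelian variety over $\FF_q$, let $U$ be a smooth, geometrically irreducible curve over $\FF_q$, and let $\phi\colon U\to G$ be a nonconstant morphism. The scheme-theoretic preimage $D_n=\phi^{-1}(G[n])$ of the $n$-torsion is an effective divisor on $U$. How often is $D_n=D_1$, and how large is $D_n$ for a typical $n$?
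\end{question}

For $G=\Gm^2$ and $\phi=(a,b)$, the divisor $D_n$ is that of $\gcd(a^n-1,b^n-1)$. We call a closed irreducible curve in $G$ \emph{nondegenerate} if it is not a translate of an algebraic subgroup over $\overline{\FF}_q$, and we call $\phi$ nondegenerate if the closure of its image is. Since every point of $G(\overline{\FF}_q)$ is torsion, Silverman's hypotheses imply that $\phi$ is nondegenerate. The next theorem therefore proves the analogue of his conjecture in this setting.

\begin{theorem}\label{thm:semiabelian}
If $\phi$ is nondegenerate, then $D_\ell=D_1$ for a set of primes $\ell$ of positive lower density in the primes.
\end{theorem}

For two classes of groups we can describe almost all terms of the sequence. Write $M_y$ for the least common multiple of the positive integers up to $y$.

\begin{theorem}\label{thm:distribution}
Let $G$ be a torus or a supersingular abelian variety, and let $\phi$ be nondegenerate. For all $x\ge1$ and $y\ge3$,
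\begin{equation}\label{eq:periodic}
\#\{n\le x: D_n\ne D_{\gcd(n,M_y)}\}\ll_\phi \frac{x}{(\log y)^{1/50}}.
\end{equation}
Moreover, for every divisor $D$ that occurs in the sequence $(D_n)$ there is $\kappa_D>0$ such that
\[\#\{n\le x:D_n=D\}=\kappa_Dx+O_\phi\bigl(x(\log x)^{-1/60}\bigr),\]
and $\sum_D\kappa_D=1$.
\end{theorem}

\begin{remark}
In $\mathbb{C}[t]$ the sequence of gcds is periodic, and~\eqref{eq:periodic} is what remains of this in characteristic $p$. It implies that $\deg D_n\le\xi(n)$ for almost all $n$, however slowly $\xi(n)$ tends to infinity. We do not know whether Theorem~\ref{thm:distribution} holds for all $G$. Our proofs need $G$ to be defined over the constant field, and they say nothing about non-isotrivial groups or about the integers.
\end{remark}

Ailon and Rudnick also made a conjecture for matrices~\cite[Conjecture B]{AR}, and we obtain its analogue. Write $\gcd(B)$ for the gcd of the entries of a matrix $B$.

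\begin{corollary}\label{cor:matrix}
Let $B$ be a nonsingular square matrix over $\FF_q[t]$ with two multiplicatively independent eigenvalues. Then the set of $n$ with $p\nmid n$ and $\gcd(B^n-I)=\gcd(B-I)$ has positive lower density.
\end{corollary}

Another application is to the game Lights Out, in which pressing a cell of a grid switches that cell and its horizontal and vertical neighbours; see~\cite{Sutner} and~\cite{HMP}.

\begin{corollary}\label{cor:lights}
The set of $n$ for which every position on the $n\times n$ board is solvable has a natural density, and this density is positive.
\end{corollary}

In Section~\ref{sec:setup} we show that a point of order $N$ on a nondegenerate curve in a torus has degree $O(\sqrt N)$. Voloch~\cite{Vol07} obtained a bound of this kind with exponent $1/2+\varepsilon$ for a class of plane curves, but we cannot afford the $\varepsilon$.

Section~\ref{sec:distribution} proves Theorems~\ref{thm:main} and~\ref{thm:distribution}. It is known that multiplicative orders usually exceed the square root of the modulus by a small margin. This is due to Erd\H{o}s and Murty~\cite{EM} and Pappalardi~\cite{Pap} for prime moduli, and to Kurlberg and Rudnick~\cite{KR} and Kurlberg and Pomerance~\cite{KP} for general moduli. We adapt their arguments so as to control all large divisors of a typical integer at once.

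Section~\ref{sec:primes} proves Theorem~\ref{thm:semiabelian}. It uses Lang's idea~\cite{Lang} of finding homotheties in the Galois action on torsion points, and in one case a method of Voloch~\cite{Vol10} together with a theorem of Fouvry~\cite{Fouvry}. The corollaries are proved in Section~\ref{sec:applications}, and Section~\ref{sec:dependent} describes the multiplicatively dependent case.

\section{Setup of the problem}\label{sec:setup}

Put $k=\overline{\FF}_q$. We write $G$ additively and denote by $F$ its $q$-power Frobenius endomorphism. The letter $\ell$ always denotes a prime, and $\ord_N(r)$ is the multiplicative order of $r$ modulo $N$.

Let $X\subset G$ be the Zariski closure of $\phi(U)$. From now on it is assumed to be nondegenerate, and implied constants may depend on $G$ and $X$. Since $X$ is defined over $\FF_q$, the set $X(k)$ is stable under $F$. Let
\[\NN=\{\text{order of }z: z\in X(k)\}.\]
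The first step is to express our problem in terms of $\NN$.

\begin{claim}\label{claim:orders}
Suppose that $m\mid n$, that $p\nmid n/m$, and that every element of $\NN$ dividing $n$ also divides $m$. Then $D_n=D_m$.
\end{claim}

\begin{proof}
The group scheme $G[n/m]$ is \'etale, so the origin is an open and closed subscheme of it. Taking preimages under multiplication by $m$, and then under $\phi$, shows that $D_m$ is an open and closed subscheme of $D_n$. By the last hypothesis the two have the same points.
\end{proof}

A nondegenerate curve has few repeated differences, so it meets a finite subgroup in a small set.

\begin{lemma}\label{lem:sidon}
There is a constant $C$ such that $|X(k)\cap H|\le C\sqrt{|H|}$ for every finite subgroup $H\subset G(k)$.
\end{lemma}

\begin{proof}
The stabiliser $S=\{g\in G(k):X+g=X\}$ is a closed subgroup. It is finite, since otherwise $X$ would be a translate of its identity component.

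Consider the difference map $X\times X\to G$. Its fibre over $g$ is in bijection with $X\cap(X+g)$, which is finite when $g\notin S$. The finite fibres of a morphism of varieties have bounded cardinality, say at most $C_0$. If $w=|X(k)\cap H|$, then counting pairs of points by their difference gives
\[w^2\le |S|w+C_0|H|.\]
Hence $w\le|S|+\sqrt{C_0|H|}$.
\end{proof}

\begin{definition}
We say that $G$ is \emph{scalar} if some power of $F$ acts on $G(k)$ as multiplication by an integer $r\ge2$.
\end{definition}

A torus is scalar: take $r$ to be the size of a finite field over which it splits. A supersingular abelian variety is scalar as well, because some power of its Frobenius endomorphism is a power of $p$.

\begin{lemma}\label{lem:short}
If $G$ is scalar, then every $N\in\NN$ is prime to $r$ and satisfies $\ord_N(r)\le C\sqrt N$.
\end{lemma}

\begin{proof}
Let $z\in X(k)$ have order $N$. Since $F$ is injective on $G(k)$, so is multiplication by $r$, and therefore $\gcd(r,N)=1$. The points $r^iz$ lie both on $X$ and in the group generated by $z$, and there are $\ord_N(r)$ of them. Now apply Lemma~\ref{lem:sidon}.
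\end{proof}

\section{Asymptotics for scalar groups}\label{sec:distribution}

In this section $G$ is scalar. By Claim~\ref{claim:orders}, we need to know which elements of $\NN$ divide a typical integer $n$. We split them at a threshold $y$.
\begin{itemize}
\item The `small' elements, those up to $y$, impose conditions on $n$ that are periodic modulo $M_y$. They give the main term.
\item We must show that few $n$ have a `large' divisor in $\NN$. A union bound over the primes that may divide the gcd does not work. In Theorem~\ref{thm:main}, each prime $P\nmid ab$ divides it whenever $q^{\deg P}-1$ divides $n$, and $\sum_Pq^{-\deg P}$ diverges. Instead we use Lemma~\ref{lem:short} to find a sparse set of integers which contains a divisor of every large element of $\NN$.
\end{itemize}

\subsection{Estimating the large orders}

For an integer $r\ge2$, let $\EE_r$ be the set of primes $\ell$ such that either $\ell\mid r$ or
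\[\ord_\ell(r)<\sqrt{\ell}\,\exp\bigl(\sqrt{\log\ell}\bigr).\]
The next lemma is a version of the results of~\cite{EM} and~\cite{Pap}. We derive it from the following estimate of Ford~\cite[Theorems 1 and 6]{Ford}. If $x$ is large, $100\le Y\le\sqrt x$ and $2Y\le Z\le Y^2$, then the number of primes $\ell\le x$ for which $\ell-1$ has a divisor in $(Y,Z]$ is
\begin{equation}\label{eq:ford}
\ll\frac{x}{\log x}\left(\frac{\log(Z/Y)}{\log Y}\right)^{\delta},\qquad \delta=1-\frac{1+\log\log2}{\log2}=0.086\ldots.
\end{equation}

\begin{lemma}\label{lem:exceptional}
The number of $\ell\le x$ in $\EE_r$ is $O_r\bigl(x(\log x)^{-1-\delta/2}\bigr)$. In particular,
\[\sum_{\ell\in\EE_r}\frac{(\log\ell)^{1/25}}{\ell}<\infty.\]
\end{lemma}

\begin{proof}
Take $Y=\sqrt x/\log x$ and $Z=\sqrt x\exp(\sqrt{\log x})$. The primes with $\ord_\ell(r)\le Y$ divide $\prod_{j\le Y}(r^j-1)$, so there are $O_r(Y^2)$ of them. For any other $\ell\le x$ in $\EE_r$ with $\ell\nmid r$, the order of $r$ is a divisor of $\ell-1$ in $(Y,Z]$. The first assertion now follows from~\eqref{eq:ford}. The second follows by partial summation, as $\delta/2>1/25$.
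\end{proof}

To pass to composite moduli, we need the orders modulo different prime factors to be almost coprime. Let $\omega(N)$ be the number of distinct prime factors of $N$. Let $\BB$ be the set of $N\ge3$ such that either $\omega(N)>(\log N)^{1/8}$, or $N$ has distinct prime factors $\ell,\ell'$ with
\[\gcd(\ell-1,\ell'-1)>\exp\bigl((\log N)^{1/8}\bigr).\]

\begin{lemma}\label{lem:irregular}
For $y\ge3$ we have $\displaystyle\sum_{N\in\BB,\ N>y}\frac1N\ll\frac1{\log y}$.
\end{lemma}

\begin{proof}
Consider $N\in(x,2x]$ and put $w=(\log x)^{1/8}$. Since $2^{\omega(N)}$ is at most the number of divisors of $N$, there are $O(2^{-w}x\log x)$ such $N$ with $\omega(N)>w$.

In the second case, $N$ is divisible by $(1+ig)(1+i'g)$ for some $g>e^w$ and $i,i'\ge1$. The number of such $N$ is at most
\[\sum_{g>e^w}\ \sum_{i,i'\le2x}\frac{2x}{ii'g^2}\ll e^{-w}x(\log x)^2.\]
Thus $\BB$ has $O(x/(\log x)^2)$ elements in $(x,2x]$. Summing over $x=2^jy$ with $j\ge0$ gives the result.
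\end{proof}

\begin{lemma}\label{lem:cover}
For every sufficiently large $y$ there is a set $\CC_y$ of integers greater than $1$ such that every $N\in\NN$ with $N>y$ has a divisor in $\CC_y$, and
\[\sum_{m\in\CC_y}\frac1m\ll(\log y)^{-1/50}.\]
\end{lemma}

\begin{proof}
Put $z=\exp(\frac14\sqrt{\log y})$. Let $\CC_y$ consist of
\begin{enumerate}
\item[(i)] the elements of $\BB$ exceeding $y$;
\item[(ii)] the powerful numbers exceeding $z$;
\item[(iii)] the squarefree numbers exceeding $z$ whose prime factors all lie in $\EE_r$.
\end{enumerate}
The sum of reciprocals over (i) is $O(1/\log y)$ by Lemma~\ref{lem:irregular}, and over (ii) it is $O(z^{-1/2})$. For $m$ in (iii) we have
\[(\log z)^{1/25}\le(\log m)^{1/25}\le\sum_{\ell\mid m}(\log\ell)^{1/25}.\]
By Lemma~\ref{lem:exceptional}, the sum over (iii) is therefore at most
\[(\log z)^{-1/25}\sum_{\ell\in\EE_r}\frac{(\log\ell)^{1/25}}{\ell}\prod_{\ell'\in\EE_r}\Bigl(1+\frac1{\ell'}\Bigr)\ll(\log y)^{-1/50}.\]

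Now suppose that $N\in\NN$ exceeds $y$ and has no divisor in $\CC_y$. Put $L=\log N$. Write $N=N_1N_2N_3$, where $N_1$ is the powerful part of $N$ and $N_2$ is the product of the primes in $\EE_r$ that divide $N$ exactly once. Then $N_1,N_2\le z$, so for large $y$,
\begin{equation}\label{eq:N3}
N_3\ge N\exp\bigl(-\tfrac12\sqrt L\bigr)\ge N^{1/4}.
\end{equation}

Let $\ell_1,\dots,\ell_s$ be the prime factors of the squarefree number $N_3$, and put $e_i=\ord_{\ell_i}(r)$. None of the $\ell_i$ is in $\EE_r$. Using $\sum_i\sqrt{\log\ell_i}\ge\sqrt{\log N_3}$ and then~\eqref{eq:N3}, we get
\[\prod_ie_i\ge\sqrt{N_3}\exp\bigl(\sqrt{\log N_3}\bigr)\ge\sqrt N\exp\bigl(\tfrac14\sqrt L\bigr).\]
Since $e_i\mid\ell_i-1$ and $N\notin\BB$, we also have $\prod_{i<j}\gcd(e_i,e_j)\le\exp(L^{3/8})$. Hence
\[\ord_N(r)\ge\lcm(e_1,\dots,e_s)\ge\frac{\prod_ie_i}{\prod_{i<j}\gcd(e_i,e_j)}\ge\sqrt N\exp\bigl(\tfrac14\sqrt L-L^{3/8}\bigr).\]
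For large $y$ this contradicts Lemma~\ref{lem:short}.
\end{proof}

\subsection{Positivity of the density}

We use the Heilbronn--Rohrbach inequality~\cite[Chapter 0]{Hall}: for a finite set $\mathcal{A}$ of positive integers, the integers divisible by no element of $\mathcal{A}$ have density at least $\prod_{m\in\mathcal{A}}(1-1/m)$.

\begin{lemma}\label{lem:positive}
For every $y_1$, the integers with no prime factor up to $y_1$ and no divisor in $\NN\setminus\{1\}$ have positive lower density.
\end{lemma}

\begin{proof}
Fix an integer $y\ge y_1$ to which Lemma~\ref{lem:cover} applies, and put $\mathcal{A}=\{2,\dots,y\}\cup\CC_y$. An integer with no divisor in $\mathcal{A}$ has both of the required properties. For every $Z$, such integers have lower density at least
\[\prod_{m\in\mathcal{A},\ m\le Z}\Bigl(1-\frac1m\Bigr)-\sum_{m\in\mathcal{A},\ m>Z}\frac1m.\]
Since $1\notin\mathcal{A}$ and $\sum_{m\in\mathcal{A}}1/m$ converges, this has a positive limit as $Z\to\infty$.
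\end{proof}

\subsection{Proof of Theorem~\ref{thm:distribution}}

In proving~\eqref{eq:periodic} we may assume that $y$ is large. By Claim~\ref{claim:orders}, we have $D_n=D_{\gcd(n,M_y)}$ unless $n$ is divisible by an element of $\NN$ exceeding $y$ or by a power of $p$ exceeding $y$. By Lemma~\ref{lem:cover}, the number of such $n\le x$ is at most
\[\sum_{m\in\CC_y}\frac xm+\frac xy\ll\frac{x}{(\log y)^{1/50}}.\]
This proves~\eqref{eq:periodic}.

Let $\kappa_D(y)$ be the density of the periodic set $\{n:D_{\gcd(n,M_y)}=D\}$, so that $\sum_D\kappa_D(y)=1$. For $y'\ge y$, the bound~\eqref{eq:periodic} gives
\[\sum_D|\kappa_D(y)-\kappa_D(y')|\ll(\log y)^{-1/50}.\]
These probability vectors therefore converge in total variation to a probability vector $(\kappa_D)$, and $\kappa_D(y)=\kappa_D+O((\log y)^{-1/50})$.

For the error term we use the fundamental lemma of the Kubilius model~\cite{Ten}. It says that if $2\le y\le x$, and membership of a set depends only on the exponents in $n$ of the primes up to $y$, then the proportion of $n\le x$ in the set differs from its density by $O(u^{-u}+x^{-1/2})$, where $u=\log x/\log y$. Take $y=\exp((\log x)^{5/6})$. Together with~\eqref{eq:periodic}, this gives
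\[\#\{n\le x:D_n=D\}=\kappa_Dx+O\bigl(x(\log x)^{-1/60}\bigr).\]

It remains to show that $\kappa_D>0$. By Claim~\ref{claim:orders}, the integers given by Lemma~\ref{lem:positive} with $y_1=p$ satisfy $D_n=D_1$, so $\kappa_{D_1}>0$. For $D=D_m$, apply this to the morphism $m\phi$. It is nondegenerate because multiplication by $m$ is an isogeny, and its $n$-th divisor is $D_{mn}$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Take $G=\Gm^2$, $U=\mathbb{A}^1\setminus\{ab=0\}$ and $\phi=(a,b)$. If the image of $\phi$ lay in a translate of a proper algebraic subgroup, then $a^ib^j$ would lie in $k^\times$ for some $(i,j)\ne(0,0)$. It would then be a root of unity, contradicting independence. So $\phi$ is nondegenerate.

The polynomial $\gcd(a^n-1,b^n-1)$ is prime to $ab$, so its divisor is $D_n$. Once $y\ge p$, the condition $p\nmid n$ depends only on $\gcd(n,M_y)$. The preceding proof therefore applies with this condition added, and gives the asymptotic formula. The constant is positive because the integers used to show that $\kappa_{D_1}>0$ are prime to $p$. \qed

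\section{Working with general semiabelian varieties}\label{sec:primes}

\begin{definition}
A curve $X$ in a semiabelian variety over $k$ is \emph{good} if the primes $\ell$ such that $X$ has no point of order $\ell$ have positive lower density in the primes.
\end{definition}

By Claim~\ref{claim:orders}, Theorem~\ref{thm:semiabelian} will follow once we show that every nondegenerate curve is good. This is a property of $X(k)$, so we may enlarge $\FF_q$ whenever we wish. By Lemmas~\ref{lem:short} and~\ref{lem:exceptional}, nondegenerate curves in tori are good. We now treat abelian varieties and products $\Gm\times E$, and then reduce the general case to these three.

\subsection{Abelian varieties}

Most abelian varieties are not scalar. However, for a positive proportion of primes $\ell$ a power of Frobenius acts on the $\ell$-torsion as multiplication by $q$.

\begin{lemma}\label{lem:homothety}
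Let $A$ be an abelian variety over $\FF_q$. There is a set $\mathcal{L}$ of primes, of positive density and not containing $p$, such that $F^{\ell+1}z=qz$ for all $\ell\in\mathcal{L}$ and $z\in A[\ell](k)$.
\end{lemma}

\begin{proof}
The minimal polynomial $f\in\mathbb{Z}[T]$ of $F$ is monic and squarefree, since $F$ is central in the semisimple algebra $\operatorname{End}_{\FF_q}(A)\otimes\mathbb{Q}$. By Weil's theorem, every complex root $\pi$ of $f$ satisfies $\pi\overline\pi=q$.

Let $\mathcal{L}$ be the set of $\ell\nmid q\operatorname{disc}(f)$ that lie below a prime $\mathfrak{l}$ of the splitting field of $f$ in $\mathbb{C}$ whose Frobenius element is complex conjugation. It has positive density by Chebotarev's theorem. For $\ell\in\mathcal{L}$ and each root $\pi$,
\[\pi^{\ell+1}\equiv\overline\pi\pi=q\pmod{\mathfrak{l}}.\]
The roots are distinct modulo $\mathfrak{l}$, so $f$ divides $T^{\ell+1}-q$ in $\FF_\ell[T]$. The lemma follows because $f(F)=0$.
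\end{proof}

\begin{lemma}\label{lem:abelian}
A nondegenerate curve $X$ in an abelian variety is good.
\end{lemma}

\begin{proof}
Suppose that $z\in X(k)$ has order $\ell\in\mathcal{L}$. Then all the points $q^iz=F^{i(\ell+1)}z$ lie on $X$, and Lemma~\ref{lem:sidon} gives $\ord_\ell(q)\le C\sqrt\ell$. If $\ell$ is large, it therefore belongs to $\EE_q$, which has density $0$ in the primes by Lemma~\ref{lem:exceptional}.
\end{proof}

\subsection{The mixed case}

In this subsection $E$ is an elliptic curve, and $X\subset\Gm\times E$ is a closed irreducible curve on which both projections are nonconstant.

\begin{lemma}\label{lem:ordinary}
If $E$ is ordinary, then $X$ is good.
\end{lemma}

\begin{proof}
Let $\mathcal{L}$ be the set given by Lemma~\ref{lem:homothety} for $E$. For $\ell\in\mathcal{L}$ we have $q^{\ell+1}\equiv q^2\pmod\ell$, so $F^{\ell+1}$ agrees on the $\ell$-torsion of $\Gm\times E$ with the endomorphism
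\[\Psi(u,P)=(u^{q^2},qP).\]
Every point of $X$ whose order is in $\mathcal{L}$ therefore lies in $X\cap\Psi^{-1}(X)$. It suffices to show that this set is finite.

If it is not, then $\Psi$ restricts to a dominant map $X\to X$. Inseparable degrees multiply under composition. Projecting to $\Gm$ shows that this map has inseparable degree $q^2$. Projecting to $E$ shows that it has the same inseparable degree as multiplication by $q$ on $E$, which is $q$ because $E$ is ordinary. This is a contradiction.
\end{proof}

When $E$ is supersingular the two degrees agree, and a different argument is needed. After enlarging $\FF_q$, we may assume that $F$ acts on $E$ as multiplication by an integer $r\ge2$. The method of the next lemma, and the exponent $2/3$, come from Voloch's work~\cite{Vol10} on the orders of values of functions on $E$.

\begin{lemma}\label{lem:twothirds}
Let $\varepsilon>0$. If $X$ has a point of order $\ell\ne p$, then $\ord_\ell(r)\ll_\varepsilon\ell^{2/3+\varepsilon}$.
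\end{lemma}

\begin{proof}
Let $K=k(E)$. Let $\Phi\in K[V]$ be the monic minimal polynomial over $K$ of the first coordinate function on $X$, and put $s=\deg\Phi$. Let $\Sigma\subset E(k)$ be the finite set of points at which a coefficient of $\Phi$ has a pole or the constant coefficient vanishes. If $(u,S)\in X(k)$ and $S\notin\Sigma$, then $u$ is a root of the specialisation of $\Phi$ at $S$.

Fix $j_0$ larger than $p$, $s$ and the orders of all points of $\Sigma$. For a prime $j>j_0$, let $\Phi_j$ be obtained from $\Phi$ by composing each coefficient with multiplication by $j$ on $E$.

\emph{Step 1: independence.} Let $j_1,\dots,j_m>j_0$ be distinct primes, and let $\alpha_i\in\overline K$ be any root of $\Phi_{j_i}$. We show that $\alpha_1,\dots,\alpha_m$ are multiplicatively independent. By symmetry, it is enough to find a valuation of $\overline K$ that is nonzero on $\alpha_1$ and zero on the others.

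The first coordinate is nonconstant on $X$, so some coefficient of $\Phi$ has a pole, say at $S_0$. Choose $S$ with $j_1S=S_0$ and with order divisible by $j_1$. This is possible because $S$ can be shifted by a point of order $j_1$. For $i\ge2$ the order of $j_iS$ is still divisible by $j_1$, so $j_iS\notin\Sigma$. Hence $\alpha_2,\dots,\alpha_m$ are units at every valuation above $S$.

On the other hand, a coefficient of $\Phi_{j_1}$ has a pole at $S$. So at any valuation above $S$, some root of $\Phi_{j_1}$ has negative value. The polynomial $\Phi_{j_1}$ is irreducible over the subfield $[j_1]^*K$, and it stays irreducible over $K$ because the degree $[K:[j_1]^*K]=j_1^2$ is prime to $s$. Its roots are therefore conjugate over $K$, and we can choose the valuation above $S$ to be negative on $\alpha_1$.

\emph{Step 2: a relation between values.} Fix $m>1/\varepsilon$. Let $(u,P)\in X(k)$ have order $\ell$. We may assume that $\ell$ is large, so that $P\ne0$ and $\Sigma$ has no point of order $\ell$. Let $\Gamma\subset\FF_\ell^\times$ be generated by $r$, and put $d=|\Gamma|$. Applying $F$ repeatedly, we see that every point of $\Gamma P$ lies below a point of $X$ whose first coordinate is an $\ell$-th root of unity.

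Take the first $m(\ell-1)/d$ primes that exceed $j_0$ and differ from $\ell$. Some $m$ of them, say $j_1,\dots,j_m$, lie in a single coset $c\Gamma$, and they satisfy $j_i\ll_m(\ell/d)\log\ell$. Put $R=c^{-1}P$. Then $j_iR\in\Gamma P$, so there are $\ell$-th roots of unity $u_i$ with
\begin{equation}\label{eq:points}
(u_i,j_iR)\in X(k)\qquad(1\le i\le m).
\end{equation}
By the pigeonhole principle there are integers $e_i$, not all zero, with $|e_i|\le\ell^{1/m}$ and $\prod_iu_i^{e_i}=1$.

\emph{Step 3: counting zeros.} Define
\[W=\prod_{(\alpha_1,\dots,\alpha_m)}\bigl(\alpha_1^{e_1}\cdots\alpha_m^{e_m}-1\bigr),\]
where each $\alpha_i$ runs over the roots of $\Phi_{j_i}$ with multiplicity. By Step 1, $W\ne0$. By the theory of symmetric functions, $W$ is a polynomial in the coefficients of the $\Phi_{j_i}$ and the inverses of their constant coefficients. Hence $W\in K$, and at a point $S$ with all $j_iS\notin\Sigma$ its value is the same product taken over the specialised roots. By~\eqref{eq:points}, $W(R)=0$. Applying powers of $F$ to~\eqref{eq:points} preserves the relation between the $u_i$, so $W$ vanishes at all $d$ points of $\Gamma R$.

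Let $h$ be the Weil height on $\overline K$, normalised to be the degree on $K$. The height of a root of a monic polynomial is at most the sum of the heights of its coefficients, so $h(\alpha_i)\ll j_i^2$. We also have $h(\alpha\beta)\le h(\alpha)+h(\beta)$ and $h(\alpha^{-1})=h(\alpha-1)=h(\alpha)$. Therefore
\[d\le h(W)\ll_m\sum_i|e_i|j_i^2\ll_m\ell^{1/m}(\ell/d)^2(\log\ell)^2.\]
This gives $d^3\ll_m\ell^{2+1/m}(\log\ell)^2$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:supersingular}
If $E$ is supersingular, then $X$ is good.
\end{lemma}

\begin{proof}
Fouvry~\cite{Fouvry} proved that there is $\theta>2/3$ such that $\ell-1$ has a prime factor exceeding $\ell^\theta$ for $\gg x/\log x$ primes $\ell\le x$. For such a prime $\ell\ne p$, either $\ord_\ell(r)>\ell^\theta$ or $\ord_\ell(r)<\ell^{1/3}$. The primes $\ell\le x$ of the second kind divide $\prod_{j\le x^{1/3}}(r^j-1)$, so there are only $O(x^{2/3})$ of them. By Lemma~\ref{lem:twothirds}, a large prime of the first kind is not the order of a point of $X$.
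\end{proof}

\subsection{Proof of Theorem~\ref{thm:semiabelian}}

Let $X\subset G$ be nondegenerate. Suppose that a homomorphism $\rho\colon G\to G'$ is nonconstant on $X$, and that the closure of $\rho(X)$ is good. Then $X$ is good, because $X\cap\ker\rho$ is finite and every other point of prime order on $X$ keeps its order under $\rho$. So it suffices to find such a $\rho$.

Over $k$, the group $G$ is an extension of an abelian variety $A$ by a torus $\Gm^s$. Such extensions are classified by $A^\vee(k)^s$~\cite[Chapter VII]{Serre}, which is a torsion group. Hence there is an isogeny $G\to\Gm^s\times A$. Let $X_1\subset\Gm^s$ and $X_2\subset A$ be the closures of the images of $X$. If either is a nondegenerate curve, we are done by the case of tori or by Lemma~\ref{lem:abelian}.

Otherwise each $X_i$ is a translate of a connected subgroup $H_i$ of dimension at most $1$. If one of the $H_i$ were trivial, then $X$ would lie in a translate of a subgroup of $G$ of dimension at most $1$, contrary to nondegeneracy. Thus $H_1\cong\Gm$, and $H_2$ is an elliptic curve $E$.

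Choose a character of $\Gm^s$ that is nontrivial on $H_1$. By Poincar\'e's reducibility theorem, there is also a homomorphism $A\to E$ that is nontrivial on $H_2$. Together these give $\rho\colon G\to\Gm\times E$ with both coordinates nonconstant on $X$. The closure of $\rho(X)$ is good by Lemma~\ref{lem:ordinary} or Lemma~\ref{lem:supersingular}. \qed

\section{Matrices and Lights Out}\label{sec:applications}

Lemmas~\ref{lem:cover} and~\ref{lem:positive} involve only the curve $X$, so they apply to any nondegenerate curve in $\Gm^2$ over $k$.

\begin{proof}[Proof of Corollary~\ref{cor:matrix}]
Let $\lambda,\mu$ be the two eigenvalues, and let $X\subset\Gm^2$ be the curve over $k$ with generic point $(\lambda,\mu)$. It is nondegenerate, as in the proof of Theorem~\ref{thm:main}.

Suppose that $n$ has no divisor in $\NN\setminus\{1\}$, and that $B^n\equiv I$ modulo a prime $P\in\FF_q[t]$. Then $P\nmid\det B$. At any place of $k(t,\lambda,\mu)$ above $P$, the pair $(\lambda,\mu)$ reduces to a point of $X$ whose order divides $n$, and hence to $(1,1)$. So $P$ belongs to the finite set $\mathcal{S}$ of primes that do not divide $\det B$ and lie below a zero of $\lambda-1$.

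For $P\in\mathcal{S}$, let $P^v$ be the exact power of $P$ dividing $\gcd(B-I)$. Then $B$ is invertible modulo $P^{v+1}$ and is not the identity there. If $n$ is prime to its order, we get $B^n\not\equiv I\pmod{P^{v+1}}$. Since $\gcd(B-I)$ always divides $\gcd(B^n-I)$, the corollary follows from Lemma~\ref{lem:positive}, with $y_1$ at least $p$ and at least each of these finitely many orders.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lights}]
We first recall the solvability criterion of Sutner~\cite{Sutner}. Let $J$ be the adjacency matrix over $\FF_2$ of a path with $n$ vertices. Every position is solvable exactly when $I+J\otimes I+I\otimes J$ is invertible, that is, when $1+\lambda+\mu\ne0$ for all eigenvalues $\lambda,\mu$ of $J$.

The characteristic polynomial of $J$ takes the value $u^n+u^{n-2}+\dots+u^{-n}$ at $u+u^{-1}$. For $u\ne1$ this vanishes exactly when $u^{n+1}=1$, and for $u=1$ exactly when $2\mid n+1$. Consider the curve
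\[X\colon\quad 1+u+u^{-1}+v+v^{-1}=0.\]
At its points with one coordinate equal to $1$, the other coordinate has order $3$. Let $\NN'\subset\NN\setminus\{1\}$ be the set of orders of the remaining points. Then some position is unsolvable exactly when $n+1$ has a divisor in $\NN'\cup\{6\}$.

The Newton polygon of $X$ is a square with primitive edges. So a nontrivial factorisation of $u^2v+uv^2+uv+u+v$ would have the form $(uv+c)(u+c'v)$, and this has no term $uv$. Thus $X$ is irreducible. It is not defined by a binomial, so it is nondegenerate.

By Lemma~\ref{lem:cover}, the set of multiples of $\NN'\cup\{6\}$ differs from a periodic set by a set of upper density $O((\log y)^{-1/50})$, for every large $y$. It therefore has a density. By Lemma~\ref{lem:positive} with $y_1=2$, its complement has positive density.
\end{proof}

\section{What happens when $a$ and $b$ are dependent?}\label{sec:dependent}

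We finish by showing that Theorem~\ref{thm:distribution} fails without nondegeneracy. Suppose that $a,b\in\FF_q[t]$ are nonconstant and multiplicatively dependent. By unique factorisation, $a=\alpha c^i$ and $b=\beta c^j$, where $c$ is nonconstant, $\alpha,\beta\in\FF_q^\times$, and $i,j$ are coprime positive integers. Let $e$ be the order of $a^jb^{-i}=\alpha^j\beta^{-i}$ in $\FF_q^\times$.

If $a^n-1$ and $b^n-1$ have a common root, then $(\alpha^j\beta^{-i})^n=1$. So the gcd is $1$ whenever $e\nmid n$.

Now let $e\mid n$. Choose integers with $ii'+jj'=1$, and put $w=\alpha^{-ni'}\beta^{-nj'}$. Then
\[\alpha^nw^i=(\alpha^j\beta^{-i})^{nj'}=1,\qquad\beta^nw^j=(\alpha^j\beta^{-i})^{-ni'}=1.\]
Hence $c^n-w$ divides both $a^n-1$ and $b^n-1$, and the gcd has degree at least $n$. Its degree thus tends to infinity along a set of density $1/e$, and there is no limiting distribution.

\end{document}
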